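\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\newcommand{\Z}{\mathbb{Z}}

\title{Irreversible cellular automata as lattice gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Toffoli, Capobianco and Mentrasti conjectured that every
  non-surjective cellular automaton, in any dimension, can be
  rewritten as a lattice gas with no additional states. We prove this,
  using two layers of blocks of asymptotically optimal size. We also
  determine, over every group, which irreversible cellular automata
  are compositions of layers of block maps. Two layers again suffice.
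\end{abstract}

\section{Introduction}

In a cellular automaton (CA), the state of a cell is read by all of
its neighbors. A lattice gas does not allow such copying. One step of
it consists of finitely many layers, and in each layer the cells are
grouped into disjoint blocks, each of which is overwritten by a
function of its own contents. Any CA can be run in this way if the
cells are given scratch space. The question is which CA can be run
with none.

For reversible CA the question was raised by Toffoli and
Margolus~\cite{TM}. Kari~\cite{Kari96} showed that block permutations
and partial shifts suffice in dimensions one and two, and
Durand-Lose~\cite{DL} gave a representation in every dimension over a
larger state set. Irreversible CA were taken up by Toffoli, Capobianco
and Mentrasti~\cite{TCM}. They proved that a surjective irreversible
CA is never a lattice gas, and that a non-surjective
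\emph{one-dimensional} CA always is. They conjectured that the second
statement holds in every dimension, which would cover almost all
rules, Conway's Game of Life among them. They worked out one
two-dimensional example, and expected a general construction to use
more and more layers as the dimension grows. In support of the
conjecture, Capobianco~\cite{Cap} showed that the information lost by
a non-surjective CA in a large box exceeds the size of the boundary of
the box. We know of no further progress.

We prove the conjecture in Theorem~\ref{thm:margolus}. The number of
layers does not depend on the dimension: the two partitions of the
Margolus neighborhood are always enough. This is in contrast with
compositions of block permutations, where three layers can be needed
already in the plane~\cite{Kari99}. For a CA of dimension $d$ and
radius $r$ that loses a fraction $\delta$ of the entropy, blocks of
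side about $6dr/\delta$ suffice, and this is optimal up to the
constant (Proposition~\ref{prop:sharp}).

We then consider CA over an arbitrary group.
Theorem~\ref{thm:groups} states that a non-bijective CA is a
composition of layers if and only if it is neither surjective nor
pre-injective, and that two layers are then enough. This holds even
for non-amenable groups, where no finite set has a small boundary. It
yields a characterization of amenability
(Corollary~\ref{cor:amenable}). Algorithmic consequences are given in
Section~\ref{sec:decidability}. We prove nothing new about reversible
CA.

The idea that lost information frees room for communication between
blocks is due to~\cite{TCM}, and the underlying counting goes back to
Moore and Myhill~\cite{Moore,Myhill}. What we add are ways of
arranging the blocks so that all the communication takes place in a
single exchange.

\subsection{Preliminaries}

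We write $[i,j)$ for the set of integers $n$ with $i\leq n<j$.
Throughout, $G$ is a group and $S$ is a finite set of $q\geq 2$
states. Elements of $G$ are \emph{cells}, elements of $S^G$ are
\emph{configurations}, and elements of $S^E$ with $E\subseteq G$
finite are \emph{patterns}. The restriction of $x$ to $E$ is $x|_E$.

A \emph{cellular automaton} is a map $f:S^G\to S^G$ of the form
$f(x)_g=\mu((x_{gn})_{n\in N})$, where the \emph{neighborhood}
$N\subseteq G$ is finite and $\mu:S^N\to S$. By enlarging $N$ we
assume that $1\in N=N^{-1}$. For $G=\Z^d$ we use additive notation and
take $N=\{-r,\dots,r\}^d$, where $r\geq 1$ is a \emph{radius} of $f$.

An \emph{orphan} is a pattern on a finite set $E$ that is not of the
form $f(x)|_E$. By compactness, $f$ is non-surjective if and only if
it has an orphan. Two configurations are \emph{asymptotic} if they
differ in finitely many cells. A map is \emph{pre-injective} if
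distinct asymptotic configurations have distinct images.

\begin{definition}
  A partition of $G$ into \emph{blocks} is \emph{bounded} if there is
  a finite $K\subseteq G$ such that $B^{-1}B\subseteq K$ for every
  block $B$. A \emph{layer} over such a partition is a map
  $\lambda:S^G\to S^G$ given by \emph{block maps}
  $\lambda_B:S^B\to S^B$ through $\lambda(x)|_B=\lambda_B(x|_B)$. A
  \emph{block representation} of $f$ with $k$ layers is a
  factorization $f=\lambda_k\circ\dots\circ\lambda_1$ into layers.
\end{definition}

Every layer uses the same state set $S$, and the factorization must
hold on all configurations. The following obstruction is proved
in~\cite{TCM} for $\Z^d$. The argument works over any group.

\begin{lemma}
  \label{lem:necessary}
  A CA with a block representation is either bijective, or neither
  surjective nor pre-injective.
\end{lemma}

\begin{proof}
  If all block maps of a layer are permutations, then the layer is
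  bijective, and both it and its inverse preserve asymptotic pairs.
  Otherwise some block map is neither injective nor surjective,
  because it acts on a finite set. Then the layer is neither
  pre-injective nor surjective.

  Suppose a layer of the second kind occurs in the representation. The
  first such layer identifies two distinct asymptotic configurations.
  Pulling them back through the earlier layers shows that $f$ is not
  pre-injective. The last such layer is followed only by bijections,
  so $f$ is not surjective.
\end{proof}

\section{Margolus representations}
\label{sec:margolus}

In this section $G=\Z^d$ and $f$ is a CA of radius $r$.

\begin{definition}
  Let $\ell\geq 1$. The translates of $[0,2\ell)^d$ by $2\ell\Z^d$ are
  the \emph{even blocks}, and the translates of $[-\ell,\ell)^d$ by
  $2\ell\Z^d$ are the \emph{odd blocks}. A \emph{Margolus
  representation} of $f$ of side $2\ell$ is a factorization
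  $f=\lambda_2\circ\lambda_1$, where $\lambda_1$ applies one block map
  to all even blocks and $\lambda_2$ applies one block map to all odd
  blocks.
\end{definition}

A \emph{corner} is a non-empty intersection of an even block with an
odd block. The corners are cubes of side $\ell$, they partition
$\Z^d$, and every block consists of $2^d$ of them. A Margolus
representation is a two-layer lattice gas in the sense of~\cite{TCM}:
the blocks are the nodes, and the contents of the corners are the
signals.

\subsection{Stairs in higher dimensions}

The first layer will write into each corner a code for a mixture of
old and new states. In one dimension such a mixture is called a stair.
Stairs were introduced by Kari~\cite{Kari96} for reversible CA, and
used as intermediate data for irreversible CA by Kari, Salo and
Worsch~\cite{KSW}. We need the following $d$-dimensional version.

\begin{definition}
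  Let $\ell\geq 3r$, and let $Q$ be a corner of the even block $C$.
  Put
  \begin{align*}
    I(Q)&=\{v\in Q \mid v+N\subseteq C\},\\
    J(Q)&=\{u\in C\cap(Q+N) \mid u+N+N\not\subseteq C\}.
  \end{align*}
  The \emph{stair} of a configuration $x$ at $Q$ is
  $\psi_Q(x)=\bigl(x|_{J(Q)},\,f(x)|_{I(Q)}\bigr)$. The set of all
  stairs at $Q$ is denoted by $\Psi_Q$.
\end{definition}

For $C=[0,2\ell)^d$ and $Q=[0,\ell)^d$, the assumption $\ell\geq 3r$
gives
\begin{equation}
  \label{eq:shape}
  I(Q)=[r,\ell)^d,\qquad
  J(Q)=[0,\ell+r)^d\setminus[2r,\ell+r)^d .
\end{equation}
For the other corners these sets are reflected and translated. Note
that $J(Q)$ reaches into the adjacent corners of $C$. This overlap is
what lets us avoid separate layers for the edges and vertices of the
blocks.

\begin{lemma}
  \label{lem:stairs}
  Let $\ell\geq 3r$ and let $x$ be a configuration.
  \begin{itemize}
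  \item[(a)] If $Q$ is a corner of the even block $C$, then
    $\psi_Q(x)$ is determined by $x|_{C\cap(Q+N)}$.
  \item[(b)] If $D$ is an odd block, then $f(x)|_D$ is determined by
    the stairs of $x$ at the corners of $D$.
  \end{itemize}
\end{lemma}

\begin{proof}
  (a) Both $J(Q)$ and $I(Q)+N$ are contained in $C\cap(Q+N)$.

  \medskip\noindent
  (b) We may assume that $D=[-\ell,\ell)^d$. Let $v\in D$. If $v+N$
  lies in an even block $C$, then $v\in I(C\cap D)$, and $f(x)_v$ is
  recorded in the stair at $C\cap D$.

  Suppose that $v+N$ lies in no even block. We show that $x_u$ is
  recorded in one of the stairs for every $u\in v+N$, which determines
  $f(x)_v$. Let $C$ be the even block containing $u$. Since
  $v+N\subseteq u+N+N$, we have $u+N+N\not\subseteq C$.

  Let $u'$ be obtained from $u$ by replacing every coordinate in
  $[\ell,\ell+r)$ by $\ell-1$, and every coordinate in
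  $[-\ell-r,-\ell)$ by $-\ell$. Then $u'\in D$ and $u\in u'+N$. Each
  replacement takes place within $[0,2\ell)$ or within $[-2\ell,0)$,
  so $u'\in C$. Hence $Q=C\cap D$ is a corner of $D$ and
  $u\in C\cap(Q+N)$. Therefore $u\in J(Q)$.
\end{proof}

\begin{lemma}
  \label{lem:criterion}
  Let $\ell\geq 3r$. If $|\Psi_Q|\leq q^{\ell^d}$ for every corner
  $Q$, then $f$ has a Margolus representation of side $2\ell$.
\end{lemma}

\begin{proof}
  Choose an injection $e_Q:\Psi_Q\to S^Q$ for each corner of one even
  block, and carry these choices to all corners by the translations in
  $2\ell\Z^d$. Define $\lambda_1(x)|_Q=e_Q(\psi_Q(x))$. By
  Lemma~\ref{lem:stairs}(a), this is a layer over the even blocks.

  For an odd block $D$, the pattern $\lambda_1(x)|_D$ determines the
  stairs of $x$ at the corners of $D$. By Lemma~\ref{lem:stairs}(b),
  the assignment $\lambda_1(x)|_D\mapsto f(x)|_D$ is well defined.
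  Extend it arbitrarily to a map $S^D\to S^D$. Since $\lambda_1$ and
  $f$ commute with $2\ell\Z^d$, the same map serves for all odd
  blocks. The resulting layer $\lambda_2$ satisfies
  $\lambda_2\circ\lambda_1=f$.
\end{proof}

\subsection{Proof of the conjecture}

Let $P(n)$ be the number of patterns of the form $f(x)|_{[0,n)^d}$.
The \emph{entropy loss} $\delta\in[0,1]$ of $f$ is defined by
\[
  1-\delta=\inf_{m\geq 1}\frac{\log_q P(m)}{m^d}.
\]
The right side is the topological entropy of the image of $f$, in base
$q$. We have $\delta>0$ if and only if $f$ has an orphan, that is, if
and only if $f$ is not surjective.

\begin{lemma}
  \label{lem:count}
  For all $n\geq 1$ we have $\log_q P(n)\leq(1-\delta)(n+2r)^d$.
\end{lemma}

\begin{proof}
  Put $s=n+2r$ and let $m\geq 1$. Cut a cube of side $ms$ into $m^d$
  cubes of side $s$. The input on each of these determines the output
  on its central cube of side $n$, and the inputs can be chosen
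  independently. Thus $P(n)^{m^d}\leq P(ms)$. Cutting the same cube
  into $s^d$ cubes of side $m$ gives $P(ms)\leq P(m)^{s^d}$. Hence
  $\log_q P(n)\leq s^d\, m^{-d}\log_q P(m)$, and we take the infimum
  over $m$.
\end{proof}

\begin{theorem}
  \label{thm:margolus}
  Let $f$ be a non-surjective CA on $\Z^d$ with radius $r$ and entropy
  loss $\delta$. Then $f$ has a Margolus representation of side
  $2\ell$ for every integer $\ell\geq 3dr/\delta$.
\end{theorem}

\begin{proof}
  Since $0<\delta\leq 1$, we have $\ell\geq 3r$. Put $s=\ell+r$ and
  let $Q$ be a corner. By~\eqref{eq:shape}, the set $I(Q)$ is a cube
  of side $s-2r$, and $|J(Q)|=s^d-(s-2r)^d$. We use
  Lemma~\ref{lem:count}, the inequality $\delta s\geq 3dr$, and
  Bernoulli's inequality $(s-t)^d\geq s^d-dts^{d-1}$ for
  $0\leq t\leq s$:
  \begin{align*}
    \log_q|\Psi_Q|
    &\leq s^d-(s-2r)^d+(1-\delta)s^d\\
    &\leq s^d+(2dr-\delta s)s^{d-1}\\
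    &\leq s^d-drs^{d-1}\;\leq\;(s-r)^d\;=\;\ell^d .
  \end{align*}
  Now Lemma~\ref{lem:criterion} applies.
\end{proof}

For a specific rule one can count the stairs directly, without knowing
$\delta$.

\begin{example}
  The Game of Life has a Margolus representation of side $42000$ on
  its own two states. Here $d=q=2$ and $r=1$, and we take
  $\ell=21000$.

  Call a $5\times 5$ pattern \emph{crowded} if its center is dead and
  has at least three live neighbors, and each of the eight neighbors
  of the center has at least four live neighbors. Making the center of
  a crowded pattern alive does not change the next generation. Indeed,
  the eight neighbors will be dead in either case, and the fate of a
  cell with at least three live neighbors does not depend on its own
  state.

  Given that the center is dead, the nine conditions are increasing
  events in the other $24$ cells. Under the uniform distribution, one
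  has probability $219/256$ and eight have probability $1/2$. By
  Harris' inequality~\cite{Harris}, increasing events are positively
  correlated, so the proportion of crowded patterns is at least
  \[
    \frac12\cdot\frac{219}{256}\cdot\frac1{2^8}>\frac1{600}.
  \]

  By Lemma~\ref{lem:stairs}(a), a stair at $Q$ is a function of a
  pattern on a square of side $21001$. Fix $4200^2$ disjoint
  $5\times 5$ tiles in this square. By~\eqref{eq:shape} their centers
  are not in $J(Q)$. So every stair comes from a pattern in which no
  tile is crowded, and
  \[
    \log_2|\Psi_Q|\leq 21001^2-\frac{4200^2}{600}\log_2 e
    <21001^2-42336<21000^2 .
  \]
  The claim follows from Lemma~\ref{lem:criterion}.
\end{example}

\subsection{Optimality}

A single layer is not enough unless every cell depends only on itself.
If $f$ is a layer and $f(x)_v$ depends on $x_{v+n}$ for some
$n\neq 0$, then $v$ and $v+n$ lie in the same block for every $v$,
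which is impossible with finite blocks.

The block size in Theorem~\ref{thm:margolus} is best possible up to a
factor of $6$, in all three parameters.

\begin{proposition}
  \label{prop:sharp}
  For all $d,r\geq 1$ and every rational $\delta\in(0,1/2]$, there is
  a CA on $\Z^d$ with radius $r$ and entropy loss $\delta$ such that
  every Margolus representation of side $2\ell$ has
  $\ell\geq dr/(2\delta)$.
\end{proposition}

\begin{proof}
  Write $\delta=a/b$ and let $S=\{0,1\}^b$. Let $f(x)_v$ be the state
  $x_{v+(r,\dots,r)}$ with its first $a$ bits set to zero. The entropy
  loss of $f$ is $\delta$.

  Suppose $f=\lambda_2\circ\lambda_1$ is a Margolus representation of
  side $2\ell$, and put $C=[0,2\ell)^d$ and $D=[-\ell,\ell)^d$. Then
  $f(x)|_D$ depends only on the cells in $[-2\ell,2\ell)^d$, so
  $r\leq\ell$. Fix $x$ outside $C$ and let it vary on $C$. The pattern
  $f(x)|_D$ takes $q^{(1-\delta)(\ell+r)^d}$ values. But
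  $\lambda_1(x)|_D$ varies only on $C\cap D$, so it takes at most
  $q^{\ell^d}$ values. Therefore
  \[
    1+\frac{dr}{\ell}\leq\Bigl(1+\frac r\ell\Bigr)^d
    \leq\frac1{1-\delta}\leq 1+2\delta. \qedhere
  \]
\end{proof}

\section{Block representations over arbitrary groups}
\label{sec:groups}

If $G$ is finite, then every CA is a single layer with the one block
$G$. So until Theorem~\ref{thm:groups} we assume that $G$ is infinite.
Then every finite set has arbitrarily many pairwise disjoint left
translates. A general group need not have any proper subgroup of
finite index, and we do not require the layers to be periodic.

\subsection{Making room}

We use two ways of saving space. Orphans let us compress the output,
and a failure of pre-injectivity lets us compress the input.

\begin{lemma}
  \label{lem:mailbox}
  If $f$ is not surjective, there is a finite set $M$ with $1\in M$
  such that $f(x)|_M$ takes at most $q^{|M|-1}$ values.
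\end{lemma}

\begin{proof}
  Let $E$ be the domain of an orphan. Choose $m$ with
  $(1-q^{-|E|})^m\leq 1/q$, and let $M$ be any finite set containing
  $1$ and $m$ disjoint left translates of $E$. Every $f(x)$ avoids the
  orphan on each of these translates.
\end{proof}

We call a left translate $tM$ a \emph{mailbox}. The pairs
$(f(x)|_{tM},a)$ with $x\in S^G$ and $a\in S$ can be encoded
injectively as patterns on $tM$, and we fix such an encoding. Thus a
mailbox can hold the new states of all its own cells together with one
more symbol, which we call its \emph{letter}.

Two patterns $p,p'$ on a finite set $R$ are \emph{equivalent} if
$f(x)=f(x')$ whenever $x|_R=p$, $x'|_R=p'$, and $x$ and $x'$ agree
outside $R$. This is an equivalence relation on $S^R$.

\begin{lemma}
  \label{lem:region}
  If $f$ is not pre-injective and $M$ is finite, there is a finite set
  $R\supseteq MN$ such that $S^R$ has at most $q^{|R|-|M|}$
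  equivalence classes.
\end{lemma}

\begin{proof}
  Let $y\neq y'$ agree outside a finite set $F$ and satisfy
  $f(y)=f(y')$. Put $E=FN^2$. Every set $gN$ is either disjoint from
  $F$ or contained in $E$, so the distinct patterns $p=y|_E$ and
  $p'=y'|_E$ are equivalent.

  Choose $m$ with $(1-q^{-|E|})^m\leq q^{-|M|}$, and let $R$ contain
  $MN$ and $m$ disjoint left translates of $E$. Replacing $p$ by $p'$
  on these translates, one at a time, shows that every class contains
  a pattern that avoids $p$ on all of them. The number of such
  patterns is $q^{|R|}(1-q^{-|E|})^m$.
\end{proof}

In the two constructions below we describe the second layer only on
patterns that the first layer can produce. Its values on other
patterns are arbitrary.

\subsection{Amenable groups}

We need the tiling theorem of Downarowicz, Huczek and Zhang.

\begin{lemma}[\cite{DHZ}]
  \label{lem:tiling}
  Let $G$ be amenable, let $K\subseteq G$ be finite and let
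  $\varepsilon>0$. There is a partition of $G$ into left translates of
  finitely many finite sets such that every part $B$ satisfies
  \[
    |\{g\in B\mid gK\not\subseteq B\}|\leq\varepsilon|B|.
  \]
\end{lemma}

In~\cite{DHZ} this is stated for countably infinite groups, with right
translates and with the condition $|KB\triangle B|<\varepsilon|B|$.
Inversion exchanges left and right, and the set displayed above has at
most $|K|\cdot|BK\setminus B|$ elements. For uncountable $G$, tile a
countably infinite subgroup containing $K$ and translate the tiling to
its left cosets.

\begin{lemma}
  \label{lem:amenable}
  If $G$ is amenable and $f$ is not surjective, then $f$ has a block
  representation with two layers.
\end{lemma}

\begin{proof}
  Let $M$ be as in Lemma~\ref{lem:mailbox}. The first partition is
  given by Lemma~\ref{lem:tiling} with $K=MN\cup N^2$ and
  $\varepsilon=1/(2|N||M|^2)$. We call its blocks \emph{tiles}. A cell
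  $v$ is \emph{inner} if $vN$ lies in one tile, and \emph{outer}
  otherwise. A \emph{request} is a pair $(u,v)$ where $v$ is outer and
  $u\in vN$.

  Fix a tile $B$. If $(u,v)$ is a request with $u\in B$, then
  $uN^2\supseteq vN$ is not contained in $B$. So the number of such
  requests is at most $\varepsilon|N||B|=|B|/(2|M|^2)$. On the other
  hand, at least $|B|/2$ elements $t$ satisfy $tMN\subseteq B$, and a
  given $tM$ meets $t'M$ for at most $|M|^2$ elements $t'$. A greedy
  choice therefore gives at least $|B|/(2|M|^2)$ disjoint mailboxes
  $tM$ with $tMN\subseteq B$. Assign a different one, denoted by
  $M_{u,v}$, to each request with $u\in B$. All cells of these
  mailboxes are inner.

  The first layer writes into each $M_{u,v}$ the code of
  $f(x)|_{M_{u,v}}$ with the letter $x_u$. It writes $f(x)_g$ into
  every other inner cell $g$, and leaves the outer cells unchanged.
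  Everything written in a tile $B$ is determined by $x|_B$.

  The second partition has the block
  $\{v\}\cup\bigcup_{u\in vN}M_{u,v}$ for every outer cell $v$, and
  all its other blocks are singletons. It is bounded because $M_{u,v}$
  lies in the tile of $u$. The singletons already hold their new
  states and are left alone. The block of $v$ decodes its mailboxes.
  This gives the new states of their cells, and the letters give
  $x|_{vN}$ and hence $f(x)_v$. So the block can write the restriction
  of $f(x)$ to itself.
\end{proof}

\subsection{Non-amenable groups}

In a non-amenable group the space saved inside a set may be much less
than the traffic across its boundary, however the set is chosen. We
use instead a sparse family of regions, each of which provides room
for just one letter. A region will be decoded in a block containing
all cells that depend on it, apart from its own mailbox, so it sends
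no letters of its own. The matching argument familiar from paradoxical
decompositions then provides enough regions for all the other cells.

\begin{lemma}
  \label{lem:hall}
  Let $G$ be non-amenable and let $W\subseteq G$ be finite and
  non-empty. Let $T\subseteq G$ be maximal such that the sets $tW$,
  $t\in T$, are pairwise disjoint. There are a finite set $K$ and an
  injection
  \[
    \beta:\{(u,v)\in G\times G\mid u\in vN\}\longrightarrow T
  \]
  such that $\beta(u,v)\in uK$ for all $(u,v)$.
\end{lemma}

\begin{proof}
  Put $D=WW^{-1}$. By maximality, $gD$ meets $T$ for every $g\in G$. A
  given $t$ lies in $gD$ for exactly $|D|$ elements $g$. Hence
  $|T\cap FD|\geq|F|/|D|$ for every finite $F$.

  By F{\o}lner's criterion~\cite{CC}, there are a finite set $L$ and a
  constant $c>1$ such that $|FL|\geq c|F|$ for every finite $F$.
  Choose $j$ with $c^j\geq|N||D|$ and put $K=L^jD$. Then
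  $|T\cap FK|\geq|N||F|$ for every finite $F$.

  Each $u$ is the first component of exactly $|N|$ pairs. So the
  finite sets $T\cap uK$, indexed by the pairs $(u,v)$, satisfy Hall's
  condition. Hall's theorem for arbitrary families of finite
  sets~\cite{CC} gives distinct representatives $\beta(u,v)$.
\end{proof}

\begin{lemma}
  \label{lem:nonamenable}
  If $G$ is non-amenable and $f$ is neither surjective nor
  pre-injective, then $f$ has a block representation with two layers.
\end{lemma}

\begin{proof}
  Take $M$ from Lemma~\ref{lem:mailbox} and then $R$ from
  Lemma~\ref{lem:region}. Put $W=RN$, and take $T$, $K$ and $\beta$
  from Lemma~\ref{lem:hall}. We have
  $M\subseteq MN\subseteq R\subseteq W$. The sets $tR$ with $t\in T$
  are the \emph{regions}, and the only mailboxes we use are the sets
  $tM$ with $t\in T$. Let $U=G\setminus TR$. A \emph{request} is now a
  pair $(u,v)$ with $u\in U\cap vN$. An element $t\in T$ is
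  \emph{idle} if it is not $\beta(u,v)$ for any request $(u,v)$.

  \medskip\noindent
  \emph{The first layer.} For each $u\in U$ take the block
  \[
    \{u\}\cup\bigcup_{v\in uN}\beta(u,v)R ,
  \]
  and for each idle $t$ take the block $tR$. These sets partition $G$
  because $\beta$ is injective, and the partition is bounded because
  $\beta(u,v)\in uK$.

  The layer leaves the cells of $U$ unchanged, and overwrites every
  region $tR$ as follows.
  \begin{itemize}
  \item Into $tR\setminus tM$ it writes a code for the equivalence
    class of $x|_{tR}$. There is room for this by
    Lemma~\ref{lem:region}.
  \item Into $tM$ it writes the code of $f(x)|_{tM}$. The letter is
    $x_u$ if $t=\beta(u,v)$ for a request $(u,v)$, and is a fixed
    symbol if $t$ is idle.
  \end{itemize}
  Since $tMN\subseteq tR$, the pattern $f(x)|_{tM}$ is determined by
  $x|_{tR}$. So everything written in a block is determined by the
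  restriction of $x$ to that block.

  \medskip\noindent
  \emph{The second layer.} Call the sets $tW$ with $t\in T$, and the
  singletons outside $TW$, \emph{receivers}. The receivers partition
  $G$. If $vN$ meets $tR$, then $v\in tRN=tW$. Consequently
  \begin{equation}
    \label{eq:receiver}
    AN\subseteq U\cup tR \ \text{ if } A=tW,
    \qquad
    AN\subseteq U \ \text{ for every other receiver } A .
  \end{equation}
  For each receiver $A$ take the block
  \[
    B_A=(A\setminus TM)\ \cup
    \bigcup_{v\in A}\ \bigcup_{u\in U\cap vN}\beta(u,v)M
  \]
  (discarding it if it is empty), and for each idle $t$ take the block
  $tM$. Every cell outside $TM$ lies in exactly one of these blocks,
  and so does every mailbox. Thus they partition $G$, and the
  partition is bounded.

  An idle mailbox decodes itself. The block $B_A$ first decodes its
  mailboxes. This gives the new states of their cells, and the letters
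  give $x_u$ for every $u\in U\cap AN$. It remains to find $f(x)$ on
  $A\setminus TM$. If $A$ is a singleton outside $TW$, then $x|_{AN}$
  is known by~\eqref{eq:receiver}, and it determines $f(x)|_A$.

  If $A=tW$, then $B_A$ contains $tR\setminus tM$, so the class of
  $x|_{tR}$ is known as well. Let $x'$ be obtained from $x$ by putting
  a fixed representative of this class on $tR$. Then $x'|_{AN}$ is
  known by~\eqref{eq:receiver}, and it determines
  $f(x')|_A=f(x)|_A$. In all cases the block can write the restriction
  of $f(x)$ to itself.
\end{proof}

\subsection{Characterization}

\begin{theorem}
  \label{thm:groups}
  Let $f$ be a non-bijective CA over an arbitrary group. The following
  are equivalent.
  \begin{itemize}
  \item[(a)] $f$ has a block representation.
  \item[(b)] $f$ has a block representation with two layers.
  \item[(c)] $f$ is neither surjective nor pre-injective.
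  \end{itemize}
\end{theorem}

\begin{proof}
  Clearly (b) implies (a), and (a) implies (c) by
  Lemma~\ref{lem:necessary}. For finite groups (b) always holds. For
  infinite groups, (c) implies (b) by Lemmas~\ref{lem:amenable}
  and~\ref{lem:nonamenable}.
\end{proof}

In particular, we can tell exactly for which groups the conjecture
of~\cite{TCM} remains true.

\begin{corollary}
  \label{cor:amenable}
  For a group $G$ the following are equivalent.
  \begin{itemize}
  \item[(a)] $G$ is amenable.
  \item[(b)] Every non-surjective CA over $G$ has a block
    representation.
  \item[(c)] Every CA over $G$ that is not pre-injective has a block
    representation.
  \end{itemize}
\end{corollary}

\begin{proof}
  Over an amenable group, a CA is surjective if and only if it is
  pre-injective~\cite{CMS}. So (a) implies (b) and (c) by
  Theorem~\ref{thm:groups}. Every non-amenable group carries a CA that
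  is pre-injective but not surjective~\cite{Bar19}, and a CA that is
  surjective but not pre-injective~\cite{Bar10}. By
  Lemma~\ref{lem:necessary}, these violate (b) and (c), respectively.
\end{proof}

\section{Decidability}
\label{sec:decidability}

We return to $\Z^d$. For $d=1$ surjectivity is decidable~\cite{AP}, so
one can decide whether a given non-bijective CA has a block
representation. In higher dimensions one cannot, and the blocks may
have to be uncomputably large, as anticipated in~\cite{TCM}.

\begin{theorem}
  Let $d\geq 2$. It is undecidable whether a given non-bijective CA on
  $\Z^d$ has a block representation. For a non-surjective CA a
  Margolus representation can be found effectively, but its least side
  is not bounded by any computable function of the local rule.
\end{theorem}

\begin{proof}
  Surjectivity is undecidable for $d=2$~\cite{Kari94}, and hence for
  all $d\geq 2$ by running a planar CA independently on parallel
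  planes. Let $h$ be the binary CA given by
  $h(x)_v=x_v+x_{v+(1,0,\dots,0)}\bmod 2$. It is surjective and not
  injective. For any CA $f$, the product $f\times h$ is not bijective,
  and it is surjective if and only if $f$ is. By
  Lemma~\ref{lem:necessary} and Theorem~\ref{thm:margolus}, $f$ is
  non-surjective if and only if $f\times h$ has a block
  representation, and also if and only if $f\times h$ has a Margolus
  representation. This proves the first claim.

  For a given $\ell$ there are finitely many pairs of block maps.
  Whether a pair represents a given CA can be checked on one odd
  block, where both sides depend on a known finite set of cells. For a
  non-surjective CA, a search over $\ell$ therefore finds a
  representation, by Theorem~\ref{thm:margolus}. If the side had a
  computable bound, the bounded search applied to $f\times h$ would
  decide whether $f$ is surjective.
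\end{proof}

\section{Future work and open problems}

Our block maps are lookup tables, and the side $42000$ for the Game of
Life comes from a crude count. A better estimate of the number of
stairs would lower it, but small blocks will probably need a
construction tailored to the rule.

\begin{question}
  What is the least side of a Margolus representation of the Game of
  Life?
\end{question}

The layers of Section~\ref{sec:margolus} commute with a subgroup of
finite index. The matching in Lemma~\ref{lem:hall} cannot be expected
to have any such symmetry.

\begin{question}
  Which non-bijective CA over a free group have a block representation
  whose layers commute with a subgroup of finite index?
\end{question}

Finally, our constructions rely on the CA discarding information, so
they do not apply to reversible CA. There, Kari~\cite{Kari99} showed
that any composition of block permutations on $\Z^d$ can be shortened
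to $d+1$ layers, and that this is optimal for $d=2$.

\begin{question}
  Is the number of layers needed for compositions of block
  permutations bounded independently of the dimension?
\end{question}

\end{document}
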